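\documentclass[a4paper]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Doubly primitive knots]{Alexander modules of doubly primitive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, without free differential calculus, of the formula of Ichihara, Saito and Teragaito for the Alexander polynomial of a doubly primitive knot.
In a suitable model of the infinite cyclic cover, the denominator of the formula generates the cycles and the numerator generates the boundaries.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A non-trivial knot $K$ on a genus two Heegaard surface of $S^3$ is \textit{doubly primitive\/} if it belongs to a free basis of the fundamental group of each of the two handlebodies.
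The Heegaard surface determines a slope $\gamma$ on $K$, called the \textit{surface slope}.
Berge \cite{B} showed that the result $K(\gamma)$ of Dehn surgery along this slope is a lens space $L(p,q)$.
He also showed that the core of the new solid torus, the \textit{dual knot}, is one of the knots $K(L(p,q);k)$, $1\le k<p$, recalled in Section \ref{sec:standard} (see also \cite{S}).

Ichihara, Saito and Teragaito \cite{IST} expressed the Alexander polynomial of $K$ in terms of $p$, $q$ and $k$.
We keep their notation.
For $0\le i<k$, define $\Psi(i)\in\{1,\dots,p\}$ by $\Psi(i)q\equiv i\pmod p$, and let $\Phi(i)$ be the number of $j\in\{1,\dots,k-1\}$ with $\Psi(j)<\Psi(i)$.
In the ring $\Lambda=\mathbb{Z}[t,t^{-1}]$, set
\[
F(t)=\sum_{i=0}^{k-1}t^{\Phi(i)p-\Psi(i)k},\qquad [k]=1+t+\dots+t^{k-1}.
\]
Recall that the \textit{Alexander module\/} of $K$ is the first homology of the infinite cyclic cover of $S^3-K$, viewed as a $\Lambda$-module.
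The Alexander polynomial $\Delta_K(t)$ is the determinant of any square presentation matrix of this module \cite[Chapters 7 and 8]{R}.
We write $\doteq$ for equality up to a factor $\pm t^n$.

\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a doubly primitive knot with surface slope $\gamma$, and let $K(L(p,q);k)$ be its dual knot in $K(\gamma)=L(p,q)$.
Then $[k]$ divides $F(t)$, and the Alexander module of $K$ is isomorphic to $\Lambda/(F(t)/[k])$.
In particular,
\[
\Delta_K(t)\doteq F(t)/[k].
\]
\end{theorem}

The last assertion is \cite[Theorem 1.1]{IST}.
The proof there starts from a presentation of the knot group due to Ozsv\'ath and Szab\'o \cite{OS}, and finds the greatest common divisor of the two free derivatives of the relator by a long comparison of their exponents.
The shortest earlier route that we know replaces this comparison by an identity between the minors of an Alexander matrix.
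Rasmussen \cite[Proposition 3.1]{Ra}, who traces the identity to Fox and Alexander, uses it to compute the genera of these knots in lens spaces.
That route still needs Fox's description of $\Delta_K(t)$ by free derivatives, the fundamental formula which relates the two derivatives, and the extraction of their greatest common divisor.

Our proof needs none of these three steps, and it quotes neither the presentation nor the result of \cite{S} by which \cite{IST} shows that $p$ and $k$ are coprime.
We collapse $k$ lines in the infinite cyclic cover, after which a $1$-chain is just one Laurent polynomial.
The cycles are then the multiples of $[k]$, and the boundaries are the multiples of $F(t)$.
Computing with the cells of the cover is of course classical, and the collapse is a topological counterpart of deleting a column from an Alexander matrix.
What we contribute is this direct reading of the formula.

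Since $K$ is fibered \cite[Proposition 1.8]{OS}, the formula also gives its genus: $2g(K)$ is the difference between the extreme exponents of $F(t)$, minus $k-1$.

The second theorem of \cite{IST}, a special case of \cite[Corollary 1.3]{OS}, follows from Theorem \ref{thm:main} by expanding a geometric series.

\begin{theorem}\label{thm:main2}
For every doubly primitive knot $K\subset S^3$, there are integers $0<n_1<\dots<n_m$ such that
\[
\Delta_K(t)\doteq 1+\sum_{i=1}^m(-1)^i(t^{n_i}+t^{-n_i}).
\]
\end{theorem}

\section{Standard position}\label{sec:standard}

Write $L(p,q)$ as a union of two solid tori $V_1$ and $V_2$, with meridian disks $D_1$ and $D_2$, where $\partial D_2$ is a $(p,q)$-curve on $\partial V_1$.
Thus $\partial D_2$ crosses $\partial D_1$ at $p$ points, always in the same direction.
Number these points $P_0,\dots,P_{p-1}$ in order along $\partial D_1$, with indices modulo $p$, so that $\partial D_2$ runs from each $P_i$ to $P_{i+q}$.
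By definition, $K(L(p,q);k)=\tau_1\cup\tau_2$, where $\tau_j$ is a properly embedded arc in $D_j$ with endpoints $P_0$ and $P_k$.

Let $w$ be the word of length $p$ in two letters $a$ and $b$ which has $a$ in the positions $\Psi(0),\dots,\Psi(k-1)$, and $b$ elsewhere.
Since $\Psi(0)=p$ is the last position, the letter $a$ in position $\Psi(i)$ is preceded by exactly $\Phi(i)$ letters $a$.
Let $X$ be the complex obtained from a wedge of two circles $a$ and $b$ by attaching a $2$-cell along $w$.

The next lemma is the presentation of \cite{OS} in another basis, and its proof is the usual reading of a Heegaard diagram.

\begin{lemma}\label{lem:spine}
The complement of $K(L(p,q);k)$ is homotopy equivalent to $X$.
\end{lemma}

\begin{proof}
Push $D_2$ slightly off itself to a meridian disk $D$ of $V_2$, on the side for which $\partial D$ crosses $\partial D_1$ at a point $Q_i$ just after each $P_i$.
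Cutting $V_2$ along $D$ gives a ball.
The arc $\tau_2\subset D_2$ is unknotted in this ball, so we may regard it as a diameter.
Radial projection from the center then shows that the knot complement deformation retracts onto $(V_1-\tau_1)\cup D$.

The set $D_1-\tau_1$ consists of two half-disks: $A$, which contains $Q_0,\dots,Q_{k-1}$, and $B$, which contains the other $Q_i$.
Cutting $V_1-\tau_1$ along $A$ and $B$ leaves a ball with two arcs deleted from its boundary, which is contractible.
Hence $V_1-\tau_1$ is homotopy equivalent to a wedge of circles $a$ and $b$, dual to $A$ and $B$.
Starting just after $Q_0$, the curve $\partial D$ crosses $D_1$ at $Q_q,Q_{2q},\dots,Q_{pq}$, always in the same direction.
The $n$-th crossing lies in $A$ exactly when $nq$ is congruent modulo $p$ to one of $0,\dots,k-1$.
So $D$ is attached along $w$.
\end{proof}

\section{Presentation of knot module}\label{sec:module}

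\begin{proof}[Proof of Theorem \ref{thm:main}]
A knot and its dual have the same complement, so $S^3-K\simeq X$ by Lemma \ref{lem:spine}.
The group $H_1(X)\cong\mathbb{Z}$ has generators $a,b$ and the single relation $ka+(p-k)b=0$.
Hence $p$ and $k$ are coprime, and we may identify $H_1(X)$ with $\mathbb{Z}$ by $a\mapsto p-k$ and $b\mapsto -k$.
(The choice of sign amounts to an orientation of $K$.)
The infinite cyclic cover $\widetilde X$ therefore has the integers as its vertices, with edges
\[
a_n\colon n\to n+p-k,\qquad b_n\colon n\to n-k,
\]
and $t$ acts by adding $1$.

The edges $b_n$ form $k$ disjoint lines, one for each residue class modulo $k$.
Collapse each line to a point.
This is a homotopy equivalence \cite[Proposition 0.17]{H} which commutes with $t$, so we may compute the Alexander module in the quotient.
There the vertices are the residues modulo $k$, and the only edges are the $a_n$.
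Writing $t^n$ for $a_n$, we identify the $1$-chains with $\Lambda$.
Likewise the $0$-chains are $\Lambda/(t^k-1)$.

\medskip
\textit{The cycles are the multiples of $[k]$.}
The edge $a_n$ now runs from $n$ to $n+p$ modulo $k$.
So $f\in\Lambda$ is a cycle if and only if its class in $\Lambda/(t^k-1)$ is fixed by $t^p$.
As $p$ is invertible modulo $k$, this class is fixed by $t^p$ if and only if it is fixed by $t$.
This says that $t^k-1$ divides $(t-1)f$, that is, $[k]$ divides $f$.

\medskip
\textit{The boundaries are the multiples of $F(t)$.}
The $2$-cells are the translates of the one attached along the lift of $w$ to $\widetilde X$ which starts at the vertex $-k$.
Along this lift every letter subtracts $k$, and every letter $a$ also adds $p$.
Hence the letter $a$ in position $\Psi(i)$ starts at the vertex
\[
-k-(\Psi(i)-1)k+\Phi(i)p=\Phi(i)p-\Psi(i)k.
\]
After the collapse, the boundary of this $2$-cell is therefore $F(t)$.

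\medskip
Boundaries are cycles, so $[k]$ divides $F(t)$, and
\[
H_1(\widetilde X)\cong [k]\Lambda\big/F(t)\Lambda\cong\Lambda\big/(F(t)/[k]).\qedhere
\]
\end{proof}

\begin{remark}
The collapsed graph is a necklace: the $k$ vertices $0,p,2p,\dots$ lie in a circle, and each is joined to the next by a bundle of parallel edges.
A chain is a cycle when it has the same total weight on every bundle, and this is what the denominator $[k]$ records.
\end{remark}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:main2}

The expansion below is the one familiar from Ap\'ery sets of numerical semigroups.
Up to translation, the set $\mathcal{E}$ is the formal semigroup of $K$ in the sense of \cite{W}.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Put $e_i=\Phi(i)p-\Psi(i)k$.
The numbers $\Phi(i)$ are $0,\dots,k-1$ in some order, and $p$ is prime to $k$, so the $e_i$ represent each residue class modulo $k$ exactly once.
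Let $\mathcal{E}=\{e_i+nk : 0\le i<k,\ n\ge0\}$.
As formal Laurent series,
\begin{equation}\label{eq:series}
\frac{F(t)}{[k]}=(1-t)\sum_{i=0}^{k-1}\frac{t^{e_i}}{1-t^k}=(1-t)\sum_{s\in\mathcal{E}}t^s.
\end{equation}
As $n$ increases, the coefficient of $t^n$ is $+1$ when $n$ enters $\mathcal{E}$, is $-1$ when $n$ leaves $\mathcal{E}$, and is $0$ otherwise.
The set $\mathcal{E}$ is bounded below and contains all large integers.
Thus $\Delta_K(t)\doteq\sum_{j=0}^{2m}(-1)^jt^{d_j}$ for some $d_0<\dots<d_{2m}$.
The symmetry $\Delta_K(t^{-1})\doteq\Delta_K(t)$ (see \cite[Chapter 8]{R}) gives $d_{m+i}-d_m=d_m-d_{m-i}$.
Call this number $n_i$, and multiply by $(-1)^mt^{-d_m}$.
\end{proof}

\section{Examples}\label{sec:example}

We recompute the two examples of \cite{IST}, where the parameters of the dual knots are taken from \cite{S}.

\begin{example}
For the trefoil, $(p,q,k)=(5,4,2)$ and $w=b^3a^2$.
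The lift of $w$ visits the vertices $-2,-4,-6,-8,-5,-2$, and its two $a$-edges start at $-8$ and $-5$.
Hence $\Delta_K(t)\doteq(1+t^3)/(1+t)=1-t+t^2$.
\end{example}

\begin{example}
For the $(-2,3,7)$-pretzel knot, $(p,q,k)=(18,5,7)$ and
\[
w=ab^2ab^3ab^2a^2b^2ab^2a.
\]
We start at $-7$, adding $11$ for each $a$ and subtracting $7$ for each $b$.
The $a$-edges start at $-7,-10,-20,-23,-12,-15,-18$.
So $\mathcal{E}+23$ consists of $0,3,5,7,8$ and all integers from $10$ on, and \eqref{eq:series} gives
\[
\Delta_K(t)\doteq 1-t+t^3-t^4+t^5-t^6+t^7-t^9+t^{10}.
\]
\end{example}

\end{document}
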